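\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\dd}{\mathsf d}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\dist}{dist}

\title[Mean curvature flow as a metric gradient flow]{Mean curvature flow is a metric gradient flow only after a change of time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

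\begin{abstract}
The $L^2$ metric which makes the mean curvature flow a formal gradient flow has vanishing geodesic distance, and it has been asked whether a non-degenerate metric structure can take its place. We show that on sets of finite perimeter there is none. In every dimension, there exist no distance and no real-valued energy, both lower semicontinuous under strict convergence, for which the smooth mean curvature flows are curves of maximal slope. The obstruction lies entirely in the time variable. For every $\kappa>0$ we construct a lower semicontinuous distance for which each smooth flow, run in the time $t+\kappa\cdot(\text{area lost})$, is the unique curve of maximal slope of the area with its initial datum.
\end{abstract}
\maketitle

\section{Introduction}

A family of hypersurfaces $\p E_t\subset\R^n$, $n\ge2$, moves by mean curvature if its outward normal velocity $V$ satisfies
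\begin{equation}\label{mcf}
V=-H,
\end{equation}
where $H$ is the sum of the principal curvatures. The perimeter then decreases at the rate
\begin{equation}\label{decay}
\frac d{dt}P(E_t)=-\int_{\p E_t}H^2\,d\mathcal H^{n-1},
\end{equation}
and \eqref{mcf} is the formal gradient flow of $P$ for the Riemannian metric $\int_{\p E}V^2\,d\mathcal H^{n-1}$.

Much of the weak theory grew out of this observation. It underlies Brakke's solutions \cite{Br}, the minimizing movement schemes of \cite{ATW,LS}, the variational analysis of thresholding \cite{EO}, and the varifold solutions of Hensel and Laux \cite{HL}. Yet the general theory of gradient flows in metric spaces \cite{AGS} does not apply, because the geodesic distance of the $L^2$ metric is identically zero. This was discovered by Michor and Mumford \cite{MM05,MM06}. The schemes of \cite{ATW,LS} use a substitute for the squared distance which is not even symmetric. Zaal \cite{Za} obtained the flow as a curve of maximal slope by giving up the distance and retaining only the lengths of curves.

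Shi and Vorotnikov \cite{SV} insisted on a distance and changed the flow. Their uniformly compressing mean curvature flow is a formal gradient flow on a submanifold of the Wasserstein space, but it moves the shapes differently from \eqref{mcf}. Huang \cite{Hu} then asked whether \eqref{mcf} itself is the gradient flow of some energy on some non-degenerate metric space of hypersurfaces. He excluded two Riemannian metrics on plane curves, namely that of \cite{SV} and the curvature-weighted metric of \cite{MM06}. We know of no other negative result.

In this paper we settle the question on the space of bounded sets of finite perimeter, where the variational schemes are set. We understand gradient flows as curves of maximal slope with respect to a strong upper gradient \cite{AGS}. Theorem \ref{thm:no} states that there is no lower semicontinuous distance and no lower semicontinuous real-valued energy for which all smooth solutions of \eqref{mcf} are such curves. If the energy is locally bounded, the distance must vanish identically. We assume no Riemannian origin, locality, invariance, completeness or compactness, and semicontinuity is required only along sequences which converge both in $L^1$ and in perimeter. Thus the degeneracy found by Michor and Mumford is forced by the flow and cannot be cured by a better choice of metric. We also show that no lower semicontinuous distance makes De Giorgi's scheme for the perimeter converge to \eqref{mcf} (Theorem \ref{thm:area} and Corollary \ref{cor:mm}).

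Some modification of \eqref{mcf} is therefore unavoidable. It turns out that the shapes can be left alone and only the clock has to change. For any $\kappa>0$, consider the metric and the time
\begin{equation}\label{clock}
\int_{\p E}V^2\,d\mathcal H^{n-1}+\kappa\Big(\int_{\p E}HV\,d\mathcal H^{n-1}\Big)^2,\qquad
\tau(t)=t+\kappa\big(P(E_0)-P(E_t)\big).
\end{equation}
We associate with this metric a lower semicontinuous distance on all bounded sets of finite perimeter. In the time $\tau$, every smooth solution of \eqref{mcf} is a curve of maximal slope of $P$, and no other such curve has the same initial datum (Theorem \ref{thm:yes}). Note that $0\le\tau-t\le\kappa P(E_0)$, so the change of time is as small as we wish.

The proof of Theorem \ref{thm:no} exploits the non-uniqueness of the flow from a set whose boundary touches itself, which is familiar from the figure eight of \cite{ES}. We cover a piece of a hypersurface with a layer of cells of size $\e$, arranged so that the resulting set has two evolutions. In one the layer disappears, and in the other it is absorbed into the set. Both take time $\e^2$. Going backward along the first and forward along the second displaces the hypersurface by about $\e$, at a cost of about $\e$ times the square root of the energy drop. If the energy is bounded, the distance is thus locally dominated by the $L^1$ distance. We feed this bound back into the energy identity and find that the energy drop is in fact arbitrarily small. Hence the displacement costs nothing.

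The argument uses hypersurfaces with many components. It does not concern structures defined only on a smaller class, such as convex bodies or Jordan curves, nor purely formal Riemannian structures (see Remark \ref{rmk:formal}).

\section{The flow in its own time}

\subsection{Metric gradient structures}
Throughout, $k=n-1$. Constants denoted by $C$ depend only on $n$, and those denoted by $C_F$ may also depend on a set $F$.

Let $\X$ be the collection of bounded sets of finite perimeter in $\R^n$, identified up to null sets. For $E\in\X$ let $\mu_E$ be its perimeter measure and $\nu$ its outer normal. We say that $E_j\to E$ \emph{strictly} if the sets lie in a fixed ball, $|E_j\Delta E|\to0$ and $P(E_j)\to P(E)$. Unless stated otherwise, continuity and lower semicontinuity on $\X$ and on $\X\times\X$ refer to strictly convergent sequences. Strict convergence implies that the boundaries converge as varifolds, and in particular that $\mu_{E_j}\rightharpoonup\mu_E$ \cite[Theorem 2.39]{AFP}.

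A \emph{smooth set} is the interior of a compact smooth $n$-dimensional submanifold with boundary of $\R^n$, possibly disconnected. Smooth sets are strictly dense in $\X$ \cite[Theorem 3.42]{AFP}. A \emph{classical flow} is a smooth isotopy of smooth sets which obeys \eqref{mcf}. A \emph{piecewise classical flow} is a strictly continuous curve in $\X$, defined on a compact interval, which is a classical flow away from finitely many times. Write $\|H\|_1=\int|H|\,d\mu_E$. By \eqref{decay} and the Cauchy--Schwarz inequality, a piecewise classical flow has non-increasing perimeter and satisfies
\begin{equation}\label{basic}
\int_s^t\|H\|_1^2\le\frac12\big(P(E_s)^2-P(E_t)^2\big),\qquad |E_s\Delta E_t|\le P(E_s)\sqrt{t-s}.
\end{equation}

A \emph{pseudodistance} is a symmetric function $\dd:\X\times\X\to[0,\infty]$ which vanishes on the diagonal and satisfies the triangle inequality. We recall some notions from \cite[Chapter 1]{AGS}. A $\dd$-absolutely continuous curve $(E_t)$ has a metric speed $|E'|(t)=\lim_{h\to0}\dd(E_t,E_{t+h})/|h|$ for a.e.\ $t$, and $\dd(E_s,E_t)\le\int_s^t|E'|$. A function $g:\X\to[0,\infty]$ is a \emph{strong upper gradient} of $\Phi:\X\to\R$ if it is Borel along every such curve and
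\[
|\Phi(E_s)-\Phi(E_t)|\le\int_s^t g(E_r)\,|E'|(r)\,dr .
\]
An absolutely continuous curve is a \emph{curve of maximal slope} if, for all $s<t$,
\[
\Phi(E_s)-\Phi(E_t)\ge\frac12\int_s^t\big(|E'|^2(r)+g(E_r)^2\big)\,dr .
\]
In that case $g(E_t)=|E'|(t)$ a.e., and the \emph{energy identity} holds:
\begin{equation}\label{EI}
\Phi(E_s)-\Phi(E_t)=\int_s^t|E'|^2(r)\,dr .
\end{equation}

Given $E_*\in\X$ and a ball $B_R\Supset E_*$, we set
\[
\U(a)=\{E\in\X:\ E\Subset B_R,\ |E\Delta E_*|<a,\ P(E)<P(E_*)+a\}.
\]
We say that $\Phi$ is \emph{bounded near} $E_*$ if it is bounded on $\U(a)$ for some $R$ and some $a>0$. Our main result is as follows.

\begin{thm}\label{thm:no}
Let $n\ge2$, let $\dd$ be a lower semicontinuous pseudodistance on $\X$, and let $\Phi:\X\to\R$. Assume one of the following, for classical flows on compact time intervals:
\begin{itemize}
\item[(a)] $\Phi$ has a strong upper gradient for which every classical flow is a curve of maximal slope;
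\item[(b)] $\Phi$ is continuous, and every classical flow is absolutely continuous and satisfies \eqref{EI}.
\end{itemize}
Then:
\begin{itemize}
\item[(i)] If $\Phi$ is bounded near every set, in particular if $\Phi$ is continuous, then $\dd\equiv0$.
\item[(ii)] If $\Phi$ is bounded near some set, in particular if $\Phi$ is lower semicontinuous, then $\dd$ vanishes on a pair of distinct smooth sets.
\end{itemize}
\end{thm}

\begin{rmk}[Formal structures]\label{rmk:formal}
The conformal metric $P(E)\int V^2d\mu_E$, studied for curves in \cite{YM,Sh}, has geodesic distance at least $|E\Delta F|$, and \eqref{mcf} is formally the gradient flow of $P^2/2$ for it. So the purely formal version of the question has an easy positive answer, and the difficulty is to make the distance reproduce the dissipation. This example also shows that the equality in (b) matters. By \eqref{basic}, the pair $\dd(E,F)=|E\Delta F|$, $\Phi=P^2/2$ satisfies \eqref{EI} with ``$\ge$''.
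\end{rmk}

\begin{rmk}[Higher codimension]
Suppose that $\dd$ and $\Phi$ are given on a class of $k$-varifolds or $k$-currents, in a Euclidean space of any dimension, which contains the boundaries of all bounded sets of finite perimeter in some $(k+1)$-plane. Semicontinuity under varifold or flat convergence implies semicontinuity in our sense. Hence Theorem \ref{thm:no} applies by restriction to that plane.
\end{rmk}

The next two subsections contain the geometric part of the proof and involve neither $\dd$ nor $\Phi$.

\subsection{Flows emanating from sets with corners}

\begin{defi}
Let $\Lambda\ge1$. A smooth set is \emph{$\Lambda$-graphical} if there is a smooth vector field $Y$ on $\R^n$ with $|Y|,|\nabla Y|,|\nabla^2Y|\le\Lambda$ such that $\nu\cdot Y\ge1$ on its boundary. An open set $E\in\X$ is \emph{$\Lambda$-tame} if it is equipped with a sequence of $\Lambda$-graphical sets $E^j$ such that $E^j\to E$ strictly and $\sup_{\p E^j}\dist(\cdot,\p E)\to0$. A non-empty tame set is a \emph{cell} if, in addition, $E^j\Subset E$ and $\p E^j$ is connected.
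\end{defi}

\begin{lem}\label{lem:tame}
Let $E$ be $\Lambda$-tame. The classical flows of the sets $E^j$ exist up to a time $T_0=T_0(n,\Lambda)>0$. A subsequence converges smoothly on compact subsets of $(0,T_0]$ to a classical flow $E_t$, and $E_t\to E$ strictly as $t\to0$. The flows obtained in this way from $\Lambda$-tame sets in a fixed ball are precompact for the same convergence.
\end{lem}

\begin{proof}
Let $w=\nu\cdot Y$ along the flow of a $\Lambda$-graphical set, and let $A$ be the second fundamental form. We have $(\p_t-\Delta)\nu=|A|^2\nu$ and $(\p_t-\Delta)x=0$. Hence, as long as $w\ge\frac12$,
\[
(\p_t-\Delta)w\ge|A|^2w-C\Lambda(|A|+1)\ge-C\Lambda^2 .
\]
By the maximum principle, $w\ge\frac12$ while the flow exists and $t\le T_0:=(2C\Lambda^2)^{-1}$. Thus $\nu\cdot Y(x_0)\ge\frac14$ in the ball of radius $1/(4\Lambda)$ about any point $x_0$. Inside this ball a line directed by $Y(x_0)$ can only exit the set, so it meets the boundary at most once. The boundary is therefore a single graph there, of slope at most $4\Lambda$.

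For a flow which stays graphical in a ball, the interior estimates of Ecker and Huisken \cite[Theorems 3.1 and 3.4]{EH} bound $t^{m+1}|\nabla^mA|^2$, $m\geq 0$, in half that ball. The bound depends only on $n$, $m$, the radius, the slope and the length of the time interval. This gives existence up to $T_0$ and the compactness statements. The limits are smooth sets because the single-graph property is uniform.

Finally, \eqref{basic} gives $|E_t\Delta E|\le P(E)\sqrt t$ and $P(E_t)\le P(E)$ in the limit. Since $P$ is lower semicontinuous in $L^1$, we get $E_t\to E$ strictly.
\end{proof}

We call any such limit, continued for as long as it remains smooth, \emph{a flow of $E$}. Its uniqueness will not be needed. Let $\Omega$ be a smooth set with $\Omega\Subset E$, or $E\Subset\Omega$, or $\overline\Omega\cap\overline E=\emptyset$. Then the same relation holds with $E^j$ in place of $E$ for large $j$. The avoidance principle gives, respectively,
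\begin{equation}\label{comp}
\Omega_t\subset E_t,\qquad E_t\subset\Omega_t,\qquad \Omega_t\cap E_t=\emptyset .
\end{equation}

\begin{lem}\label{lem:sep}
Let $K$ be a cell and $E$ a tame set such that $\mu_K$ and $\mu_E$ are mutually singular. If $K\subset E$, then $K_t\Subset E_t$ for $t>0$. If $K\cap E=\emptyset$, then $\overline{K_t}\cap\overline{E_t}=\emptyset$ for $t>0$. These relations hold as long as both flows exist.
\end{lem}

\begin{proof}
We apply \eqref{comp} with $\Omega=K^j$ and let $j\to\infty$. This yields $K_t\subset E_t$, respectively $K_t\cap E_t=\emptyset$, for small $t$. Suppose that the boundaries touch at a small time $t_1>0$. Since $\p K_t$ is connected, the strong maximum principle gives $\p K_t\subset\p E_t$ for all $t\in(0,t_1]$. Letting $t\to0$ we obtain $\mu_K\le\mu_E$, a contradiction. For later times we use the avoidance principle.
\end{proof}

The next lemma says that nearly convex sets disappear without forming any other singularity, and that $\int\|H\|_1^2\,dt$ is small for thin ones.

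\begin{lem}\label{lem:convex}
Let $K$ be a non-empty open convex subset of a unit cube, and let $\Lambda\ge1$. There is $\beta>0$ with the following property. Let $K'$ be $\Lambda$-tame, with $|K'\Delta K|+|P(K')-P(K)|<\beta$ and with $\p K'$ in the $\beta$-neighbourhood of $\p K$. Then every flow of $K'$ becomes convex and shrinks to a point at a time $T'<1$, and
\[
\int_0^{T'}\|H\|_1^2\,dt\le C|K| .
\]
\end{lem}

\begin{proof}
Consider sets $K_j$ which satisfy the assumptions with $\beta=1/j$, and flows $K_{j,t}$ of them. It suffices to prove the conclusion along a subsequence. By Lemma \ref{lem:tame} we may assume that these flows converge smoothly to a classical flow $K_t$ on $(0,T_0]$. As in that lemma, $K_t\to K$ strictly as $t\to0$.

1. We claim that $K_t$ is convex for small $t$. Let $0\in K$ and $\delta>0$, and choose a smooth uniformly convex set $\Omega$ with $\Omega\Subset K\Subset(1+\delta)\Omega$. By \eqref{comp},
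\[
\Omega_t\subset K_t\subset(1+\delta)\,\Omega_{t/(1+\delta)^2}
\]
on a time interval independent of small $\delta$. By \eqref{basic}, the difference between the volumes of the outer and inner sets tends to zero with $\delta$. Since $\Omega_t$ is convex, the claim follows. A closed hypersurface has a point where all principal curvatures are positive. So the strong maximum principle for $A$ \cite[Section 8]{Ha} shows that $K_t$ is uniformly convex for small $t>0$.

2. Fix a small $t_0>0$ with $P(K)^2-P(K_{t_0})^2<|K|$. For large $j$ the set $K_{j,t_0}$ is uniformly convex. By the theorems of Gage--Hamilton \cite{GH} and Huisken \cite{Hui}, its flow stays smooth and convex until it shrinks to a point. Comparison with a ball of radius $\sqrt n$ shows that this happens before time $1$.

By \eqref{basic}, the interval $(0,t_0)$ contributes at most $|K|$ to the integral when $j$ is large. For $t>t_0$ we have $\|H\|_1=-\frac d{dt}|K_{j,t}|$. We also have $\|H\|_1\le C$, because the total mean curvature of convex bodies is monotone under inclusion \cite{Sch}. Hence these times contribute at most $C|K_{j,t_0}|\le 2C|K|$.
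\end{proof}

\subsection{Branching flows}
We begin with a model configuration. Let $\mathbf e=n^{-1/2}(1,\dots,1)$ and write $x=y+z\mathbf e$ with $y\perp\mathbf e$. The non-empty sets among
\[
Q_m=\big(m+(0,1)^n\big)\cap\{z>0\},\qquad m\in\Z^n,
\]
will be called \emph{blocks}. They are convex polytopes, and there are finitely many of them up to translation. A facet of a block is \emph{upper} if its outer normal is one of the coordinate vectors $e_j$, and \emph{lower} otherwise. A lower facet of $Q_m$ either lies in $\{z=0\}$ or is an upper facet of a block $Q_{m-e_j}$.

Fix $\eta\in(0,\frac12)$. Let $c$ be the barycentre of a block $Q$, and $c_S$ that of a lower facet $S$. The open pyramid with base $S$ and apex $(1-\eta)c_S+\eta c$ is a \emph{lens} of $Q$, and its lateral boundary is its \emph{roof}. This lens lies in the pyramid with base $S$ and apex $c$. Hence the lenses are disjoint, and each has volume at most $\eta$. The \emph{core} of $Q$ is what remains of $Q$ after the closed lenses are removed. Its boundary consists of the upper facets and the roofs.

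\begin{lem}\label{lem:cells}
For every sufficiently small $\eta$ there is $\vartheta>0$ with the following property. Let $Q$ be a block, let $\e>0$, and let $\Psi$ be a smooth map near $\e\overline Q$ with $|\nabla\Psi-I|\le\vartheta$. Then the images of the core and of the lenses under $x\mapsto\Psi(\e x)$ are cells, of total perimeter at most $C_0\e^k$ with $C_0=C_0(n)$. Their flows become convex and shrink to points before time $\e^2$. The flow of the image of each lens satisfies
\begin{equation}\label{lens}
\int\|H\|_1^2\,dt\le C\eta\,\e^{2k}.
\end{equation}
\end{lem}

\begin{proof}
By parabolic scaling and translation we may assume that $\e=1$ and $\|\Psi-\mathrm{id}\|_{C^1(\overline Q)}\le C\vartheta$. Each of the model polyhedra is star-shaped about a point $x_0$ which lies in none of the hyperplanes of its facets. We mollify its radial function and contract slightly towards $x_0$. This shows that it is a cell, with $Y$ a cut-off multiple of $x-x_0$. If it is $\Lambda$-tame, its image under $\Psi$ is a $2\Lambda$-tame cell for small $\vartheta$.

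For the core we take $x_0=c$. As $\eta\to0$, the hyperplanes of the roofs converge to those of the lower facets. Thus the core is tame with a constant independent of small $\eta$, it converges strictly to $Q$, and its boundary converges to $\p Q$. So Lemma \ref{lem:convex} with $K=Q$ applies to its image when $\eta$ and $\vartheta$ are small. Having fixed $\eta$, we decrease $\vartheta$ until the same lemma applies to the image of each lens, with $K$ equal to that lens. Only finitely many shapes are involved.
\end{proof}

We now transplant this configuration to a hypersurface. Let $F$ be a non-empty smooth set and $\Sigma=\p F$. For a Lipschitz function $u$ on $\Sigma$ with small supremum norm, let $F[u]$ be the open set obtained from $F$ by moving each $p\in\Sigma$ to $p+u(p)\nu(p)$.

\begin{prop}\label{prop:branch}
Let $\eta$ be as in Lemma \ref{lem:cells}. For every sufficiently small $r>0$ there is $\beta\in(0,r)$ with the following property. Let $u\le v$ be smooth functions on $\Sigma$, of $C^1$ norm less than $\beta$, which agree outside a ball of radius $r$ centred on $\Sigma$. Then for all small $\e>0$ and all integers $N\ge1$ there are sets
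\[
F[u]=E_0\subset E_1\subset\dots\subset E_M\subset F[v],\qquad M\le1+\frac{C}{N\e^{n}}\int_\Sigma(v-u),
\]
with flows $E_{i,t}$, such that:
\begin{itemize}
\item[(i)] The sets $E_i$ are tame with a constant depending only on $F$, and $P(E_i)\le P(F)+C_Fr$. For each small fixed $t>0$ we have $E_{0,t}=F[u]_t$, and $E_{M,t}\to F[v]_t$ smoothly as $\e\to0$.
\item[(ii)] For $1\le i\le M$ there are two piecewise classical flows $G_{i,t}^\pm$, $0\le t\le\e^2$, which start from the same set $G_i$ and end at
\[
G^-_{i,\e^2}=E_{i-1,\e^2},\qquad G^+_{i,\e^2}=E_{i,\e^2}.
\]
Moreover, $E_{i-1}\subset G_i\subset E_i$ and $P(G_i)\le P(E_{i-1})+C_0N\e^k$.
\item[(iii)] Along $G^+_{i,t}$,
\[
\int_0^{\e^2}\|H\|_1^2\,dt\le P(E_i)^2-P(E_{i,\e^2})^2+C\eta\,(N\e^k)^2 .
\]
\end{itemize}
All these flows remain in any ball which compactly contains $F[v]$.
\end{prop}

\begin{proof}
1. After a rigid motion, the ball of radius $r$ is centred at $0\in\Sigma$ and $\nu(0)=\mathbf e$. Let $X(y)$ parametrize $\Sigma$ near $0$ as a graph over $\mathbf e^\perp$. Put
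\[
\Psi(y+z\mathbf e)=X(y)+\big(u(X(y))+z\big)\,\nu(X(y)),\qquad |y|,|z|<2r,
\]
and let $\varphi=(v-u)\circ X$, extended by zero for $|y|>r$. If $r$ is small and $\beta$ is small compared with $r$, then $\Psi$ is an embedding with $|\nabla\Psi-I|\le\vartheta$. Moreover, $0\le\varphi\le r$ and $|\nabla\varphi|\le n^{-1/2}$.

2. Call $D\subset\R^n$ a \emph{lower set} if $x-te_j\in D$ for all $x\in D$, $t\ge0$ and $1\le j\le n$. By the gradient bound, $D=\{z<\varphi(y)\}$ is a lower set. List the blocks with $\e Q_m\subset D$ in order of non-decreasing $m_1+\dots+m_n$. There are at most $C\e^{-n}\int\varphi$ of them. Cut the list into $M$ consecutive groups of $N$ blocks, the last group possibly being smaller.

If $m'\le m$ coordinatewise, then $Q_{m'}\subset Q_m+m'-m$. Hence, when $Q_m$ is listed, every other block $Q_{m'}$ with $m'\le m$ is listed before it. Consequently, the union of $\{z\le0\}$ with the sets $\e\overline{Q_m}$ from the first $i$ groups is a closed lower set. The negative orthant contains the cone $\{z\le-\sqrt n\,|y|\}$, so this union equals $\{z\le\varphi_i(y)\}$ for a $\sqrt n$-Lipschitz function $\varphi_i$. Clearly
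\[
0=\varphi_0\le\dots\le\varphi_M\le\varphi\le\varphi_M+C\e .
\]

Define $E_i=F[u+\varphi_i\circ X^{-1}]$. We approximate it by mollifying $\varphi_i$, and take for $Y$ a cut-off multiple of the gradient of the signed distance to $\Sigma$. This gives uniform tameness. Also $P(E_i)\le P(F)+C_F\beta+Cr^k$. Fix one flow of each $E_i$.

For any fixed small $\gamma>0$, the sets $F[v\pm\gamma]$ are barriers for $E_M$ in \eqref{comp} once $\e$ is small. Classical flows depend continuously on smooth initial data, so $E_{M,t}\to F[v]_t$ in $L^1$. By Lemma \ref{lem:tame} the convergence is smooth. This proves (i).

3. Let $K$ range over the cores and $W$ over the lenses of the $i$-th group, transported by $x\mapsto\Psi(\e x)$. Up to null sets,
\[
G_i:=E_{i-1}\cup\bigcup K=E_i\setminus\bigcup W .
\]
We claim that the boundaries of the pieces in either description overlap only in $\mathcal H^k$-null sets. It suffices to check this in the model. A facet is upper for only one block and lower for only one block. Different roofs overlap in null sets, and up to a null set each roof lies in the interior of its block. In the first description, $\p K$ consists of roofs and upper facets of a new block, while $\p E_{i-1}$ lies in the base plane and in upper facets of earlier blocks. In the second, $\p W$ consists of a roof and a lower facet, and both lie in the interior of $E_i$ up to null sets. The claim follows, and so
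\begin{equation}\label{add}
P(G_i)=P(E_{i-1})+\sum P(K)=P(E_i)+\sum P(W).
\end{equation}

For $0<t\le\e^2$ set
\[
G^-_{i,t}=E_{i-1,t}\cup\bigcup K_t,\qquad G^+_{i,t}=E_{i,t}\setminus\bigcup\overline{W_t},
\]
omitting the cells which have already disappeared. By Lemma \ref{lem:sep}, the boundaries of the pieces in each formula are pairwise disjoint. By Lemma \ref{lem:cells}, both families are therefore classical flows away from the finitely many extinction times. They are strictly continuous at those times, and they end as stated in (ii). By \eqref{add}, both converge strictly to $G_i$ as $t\to0$.

There are at most $(n+1)N$ lenses in the group, so (iii) follows from \eqref{basic}, \eqref{lens} and the triangle inequality in $L^2(0,\e^2)$. The last assertion follows from \eqref{comp}.
\end{proof}

\subsection{Degeneracy of the distance}
In this subsection $\dd$ and $\Phi$ satisfy the assumptions of Theorem \ref{thm:no}. We first extend the energy identity to the flows just constructed.

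\begin{lem}\label{lem:EI}
A piecewise classical flow along which $\Phi$ is bounded is absolutely continuous and satisfies \eqref{EI}. In particular,
\begin{equation}\label{holder}
\dd(E_s,E_t)^2\le(t-s)\big(\Phi(E_s)-\Phi(E_t)\big).
\end{equation}
\end{lem}

\begin{proof}
We may assume that the flow is classical in the interior of its time interval. Then \eqref{EI} holds for interior times $s<t$. As $\Phi$ is bounded, $|E'|\in L^2$. By lower semicontinuity, the bound $\dd(E_s,E_t)\le\int_s^t|E'|$ extends to the endpoints, so the curve is absolutely continuous.

It remains to see that $\Phi(E_t)$ is continuous at the endpoints. In case (b) this is assumed. In case (a) it follows from the upper gradient inequality, since $g(E_t)|E'|=|E'|^2$ is integrable.
\end{proof}

We call $L\ge0$ a \emph{Lipschitz constant at} a non-empty smooth set $F$ if
\begin{equation}\label{lip}
\dd(F[u],F[v])\le L\int_{\p F}|u-v|
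\end{equation}
for all smooth $u,v$ of sufficiently small $C^1$ norm. If a smooth isotopy $(F_t)$ passes through $F$ at time $t$ with normal velocity $V$, this implies
\begin{equation}\label{speed}
\limsup_{h\to0}\frac{\dd(F_t,F_{t+h})}{|h|}\le L\int_{\p F}|V| .
\end{equation}

\begin{prop}\label{prop:zero}
Suppose that $\Phi$ is bounded on $\U(5a)$. Then every $L>0$ is a Lipschitz constant at every non-empty smooth set $F\in\U(a)$.
\end{prop}

\begin{proof}
Let $\omega$ be the oscillation of $\Phi$ on $\U(5a)$. Consider first any non-empty smooth $F\in\U(b)$, where $b\le3a$. We apply Proposition \ref{prop:branch} with
\[
N=\big\lfloor a/(C_0\e^k)\big\rfloor,\qquad\text{so that}\qquad M\le1+\frac C{a\e}\int_\Sigma(v-u).
\]
Every set between $F[u]$ and $F[v]$ differs from $F$ by a volume at most $C_Fr$, and $P(G_i)\le P(F)+C_Fr+a$. We take $r$ small. By \eqref{basic}, the flows $G^\pm_{i,t}$ then lie in $\U(b+2a)$ for small $\e$. So do the sets $E_{i,t}$ for $t\le t_0$, where $t_0>0$ is independent of $\e$. Lemma \ref{lem:EI} applies to all these flows.

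\smallskip
1. \emph{The cost of the chain.} The energy drops along the two branches are
\[
\delta_i^-=\Phi(G_i)-\Phi(E_{i-1,\e^2})\ge0,\qquad \delta_i^+=\Phi(G_i)-\Phi(E_{i,\e^2})\ge0 .
\]
Suppose that, for some choice of $\eta$ and $r$, a number $\delta$ satisfies
\begin{equation}\label{delta}
\delta_i^+\le\delta\quad\text{for all $i$, all $u,v$ as in Proposition \ref{prop:branch}, and all small }\e .
\end{equation}
The differences $\delta_i^--\delta_i^+$ telescope, so $\sum_i\delta_i^-\le M\delta+\omega$. By \eqref{holder} and the triangle and Cauchy--Schwarz inequalities,
\[
\dd(E_{0,\e^2},E_{M,\e^2})\le\e\sum_{i=1}^M\Big(\sqrt{\delta_i^-}+\sqrt{\delta_i^+}\Big)\le2M\e\sqrt\delta+\e\sqrt{M\omega}.
\]
The last term tends to zero with $\e$. Hence the upper limit of the left-hand side is at most $L_\delta\int_\Sigma(v-u)$, where $L_\delta:=C\sqrt\delta/a$.

\smallskip
2. \emph{Condition \eqref{delta} makes $L_\delta$ a Lipschitz constant at $F$.} Fix a small $t>0$. By \eqref{holder}, $\dd(E_{i,\e^2},E_{i,t})\le\sqrt{\omega t}$. Proposition \ref{prop:branch}(i) and lower semicontinuity give
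\[
\dd(F[u]_t,F[v]_t)\le L_\delta\int_\Sigma(v-u)+2\sqrt{\omega t}.
\]
Letting $t\to0$, we obtain \eqref{lip} for the pairs $u\le v$ of Proposition \ref{prop:branch}.

For any pair $u\le v$, take a partition of unity $\chi_1,\dots,\chi_J$ on $\Sigma$ subordinate to balls of radius $r$. We pass from $u$ to $v$ through the functions $u+(\chi_1+\dots+\chi_j)(v-u)$ and add up the estimates. These functions have $C^1$ norm less than $\beta$ if $u$ and $v$ are small enough in $C^1$.

For an unordered pair we pass through $w=\frac12\big(u+v+\sqrt{(u-v)^2+\gamma^2}\big)$ with small $\gamma>0$. This function is smooth, small in $C^1$, and at least $\max(u,v)$. Since $(w-u)+(w-v)\to|u-v|$ as $\gamma\to0$, we obtain \eqref{lip} in general.

\smallskip
3. \emph{A first bound.} Condition \eqref{delta} always holds with $\delta=\omega$. Thus $L_\omega$ is a Lipschitz constant at every non-empty smooth set in $\U(3a)$. By \eqref{speed}, every classical flow in $\U(3a)$ satisfies
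\begin{equation}\label{first}
|E'|\le L_\omega\|H\|_1 .
\end{equation}

\smallskip
4. \emph{Self-improvement.} Now let $F\in\U(a)$. The flows $G^+_{i,t}$ lie in $\U(3a)$, so \eqref{first} applies to them. By \eqref{EI} and Proposition \ref{prop:branch}(iii),
\[
\delta_i^+\le L_\omega^2\Big(P(E_i)^2-P(E_{i,\e^2})^2+C\eta a^2\Big).
\]
We know that $P(E_i)\le P(F)+C_Fr$ and $|E_{i,\e^2}\Delta F|\le C_F(r+\e)$. Since $P$ is lower semicontinuous at $F$ in $L^1$, the difference $P(E_i)^2-P(E_{i,\e^2})^2$ tends to zero as $r,\e\to0$, uniformly in $i$, $u$ and $v$. Given any $\delta>0$, we can therefore achieve \eqref{delta} by choosing first $\eta$ and then $r$ small. By Step 2, $L_\delta$ is a Lipschitz constant at $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no}]
Let $(F_s)_{0\le s\le1}$ be a smooth isotopy of non-empty smooth sets such that $\Phi$ is bounded near each $F_s$. Proposition \ref{prop:zero} with $E_*=F_s$ and \eqref{speed} give $\dd(F_s,F_{s+h})=o(h)$ for every $s$. Thus $s\mapsto\min\{1,\dd(F_0,F_s)\}$ has derivative zero everywhere, and $\dd(F_0,F_1)=0$.

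(i) For smooth $F$ we get $\dd(F,\lambda F)=0$ for $0<\lambda<1$. As $\lambda\to0$ we have $\lambda F\to\emptyset$ strictly, so $\dd(F,\emptyset)=0$. By density and lower semicontinuity, $\dd(E,\emptyset)=0$ for all $E\in\X$. Hence $\dd\equiv0$. A continuous $\Phi$ is bounded near every $E_*$, because any sequence $E_j\in\U(1/j)$ converges strictly to $E_*$.

(ii) Let $\Phi$ be bounded on $\U(a)$, and choose a non-empty smooth $F\in\U(a)$. Then $\Phi$ is bounded near all small translates of $F$, so these are at distance zero from $F$.

It remains to show that a lower semicontinuous $\Phi$ is bounded near some set. Let $\X_1$ consist of the sets of $\X$ contained in $B_1$, with the strict topology. The map $E\mapsto(\chi_E,P(E))$ identifies $\X_1$ with the graph of $P$. The epigraph of $P$ is closed in $L^1\times\R$, and the graph is the intersection of its relatively open subsets $\{(\chi_E,p):P(E)>p-1/j\}$. So $\X_1$ is a Baire space. It is covered by the closed sets $\{\Phi\le j\}$, one of which must have interior points. By lower semicontinuity, $\Phi$ is also bounded from below on a smaller open set. This open set contains some $E_*\Subset B_1$, and hence contains the corresponding $\U(a)$, with $R=1$, for small $a$.
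\end{proof}

\subsection{Minimizing movements}
When the energy is the perimeter, the one-sided estimate \eqref{holder} is already enough to destroy the distance.

\begin{thm}\label{thm:area}
Let $\dd$ be a lower semicontinuous pseudodistance on $\X$. Suppose that there is a constant $c$ such that every classical flow satisfies
\begin{equation}\label{oneside}
\dd(E_s,E_t)^2\le c\,(t-s)\big(P(E_s)-P(E_t)\big),\qquad s<t .
\end{equation}
Then $\dd\equiv0$.
\end{thm}

\begin{proof}
By lower semicontinuity and the triangle and Cauchy--Schwarz inequalities, \eqref{oneside} extends to piecewise classical flows. Apply Proposition \ref{prop:branch} with $N=\lceil\e^{-n}\rceil$. Then $M\le C_F$ and $P(G_i)\le C_F/\e$, so
\[
\dd(E_{0,\e^2},E_{M,\e^2})\le C_F\sqrt{c\,\e},\qquad \dd(E_{i,\e^2},E_{i,t})\le C_F\sqrt{c\,t}.
\]
As in Step 2 of Proposition \ref{prop:zero}, zero is a Lipschitz constant at every non-empty smooth set. We conclude as in the proof of Theorem \ref{thm:no}(i).
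\end{proof}

Given a distance $\dd$, a step $h>0$ and a set $E$, a solution of De Giorgi's scheme for the perimeter is a sequence such that $E^h_0=E$ and $E^h_j$ minimizes $P+\frac1{2h}\dd(\cdot,E^h_{j-1})^2$.

\begin{cor}\label{cor:mm}
There is no lower semicontinuous distance on $\X$ such that, for every classical flow $(E_t)_{0\le t\le T}$, some solutions of the scheme starting from $E_0$ satisfy $E^h_{\lfloor T/h\rfloor}\to E_T$ strictly along a sequence $h\to0$.
\end{cor}

\begin{proof}
Minimality gives $\dd(E^h_j,E^h_{j-1})^2\le2h\big(P(E^h_{j-1})-P(E^h_j)\big)$. Hence $\dd(E_0,E^h_j)^2\le2jh\big(P(E_0)-P(E^h_j)\big)$. In the limit we would obtain \eqref{oneside} with $c=2$.
\end{proof}

The same proof excludes convergence of the scheme in $L^1$ if $\dd$ is lower semicontinuous in $L^1$.

\section{Reparametrized flow}

\subsection{The distance}
Fix $\kappa>0$. We turn the metric \eqref{clock} into a distance by duality, as is customary for the intrinsic distance of a Dirichlet form. A \emph{cylindrical functional} is an expression
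\[
f(E)=h\Big(P(E),\int_E\psi_1,\dots,\int_E\psi_m\Big),\qquad h\in C^1(\R^{m+1}),\quad\psi_j\in C_c^\infty(\R^n).
\]
Its \emph{differential} at $E$ is the pair $(\p_0h,\sum_j\p_jh\,\psi_j)\in\R\times C^\infty_c(\R^n)$. We measure such pairs by
\[
\|(c,\psi)\|_E^2=\frac{c^2}\kappa+\int\psi^2\,d\mu_E .
\]
Call $f$ \emph{admissible} if its differential has norm at most $1$ at every $E\in\X$. Define the distance and the local slope of the perimeter by
\[
\dd_\kappa(E,F)=\sup_{f\text{ admissible}}|f(E)-f(F)|,\qquad
g(E)=\limsup_{\dd_\kappa(E,F)\to0}\frac{(P(E)-P(F))^+}{\dd_\kappa(E,F)} .
\]

\begin{thm}\label{thm:yes}
The function $\dd_\kappa$ is a finite, lower semicontinuous distance on $\X$, invariant under rigid motions, and $g$ is a strong upper gradient of $P$. Let $(E_t)_{0\le t\le T}$ be a classical flow and let $\tau(t)=t+\kappa(P(E_0)-P(E_t))$. Then:
\begin{itemize}
\item[(i)] Parametrized by $\tau$, the flow is a curve of maximal slope of $P$.
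\item[(ii)] Every curve of maximal slope $(F_\tau)_{0\le\tau\le\tau_1}$ in $(\X,\dd_\kappa)$ with $F_0=E_0$ and $\tau_1\le\tau(T)$ coincides with it.
\end{itemize}
\end{thm}

Cylindrical functionals are strictly continuous. So $\dd_\kappa$ is a lower semicontinuous pseudodistance, and it is clearly invariant. Write
\[
\delta P_E(Y)=\int(\di Y-\nu\cdot\nabla Y\,\nu)\,d\mu_E
\]
for the first variation of the perimeter. Let sets $E_s\in\X$ be transported by a smooth, possibly time-dependent, vector field $Y$. The chain rule and the Cauchy--Schwarz inequality give
\begin{equation}\label{length}
\dd_\kappa(E_{s_0},E_{s_1})\le\int_{s_0}^{s_1}\Big(\int(Y\cdot\nu)^2d\mu_{E_s}+\kappa\,\delta P_{E_s}(Y)^2\Big)^{1/2}ds .
\end{equation}
For $E_s=sE$, $0<s\le1$, the integrand is bounded. Hence $\dd_\kappa(E,\emptyset)<\infty$, and $\dd_\kappa$ is finite. The next lemma provides the matching lower bounds.

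\begin{lem}\label{lem:dual}
\begin{itemize}
\item[(i)] $P$ is $\kappa^{-1/2}$-Lipschitz for $\dd_\kappa$. On each set $\{P\le p\}$, the functional $E\mapsto\int_E\psi$ is Lipschitz, with a constant controlled by $\kappa$, $p$, $\|\psi\|_{L^1}$ and $\|\psi\|_{L^\infty}$. In particular, $\dd_\kappa$ is a distance.
\item[(ii)] For all $E\in\X$, $c\in\R$ and $\psi\in C_c^\infty(\R^n)$, the functional $\ell(F)=c\big(P(F)-P(E)\big)+\int_F\psi-\int_E\psi$ satisfies
\[
\limsup_{\dd_\kappa(E,F)\to0}\frac{|\ell(F)|}{\dd_\kappa(E,F)}\le\|(c,\psi)\|_E .
\]
\end{itemize}
\end{lem}

\begin{proof}
1. The functional $\sqrt\kappa\,P$ is admissible. So is a small multiple of $\zeta(P(E))\int_E\psi$, where $\zeta\in C_c^\infty(\R)$ equals $1$ on $[0,p]$. This proves (i), and shows that all cylindrical functionals are $\dd_\kappa$-continuous.

2. By homogeneity it suffices to assume that $\|(c,\psi)\|_E<\theta<1$ and to prove that $|\ell(F)|\le\dd_\kappa(E,F)$ for $F$ near $E$. Fix $m>\sup\psi^2$. For every $F\in\X$,
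\[
\int(m-\psi^2)\,d\mu_F=\sup\Big\{\int_F\di Y:\ Y\in C_c^\infty(\R^n;\R^n),\ |Y|\le m-\psi^2\Big\}.
\]
Choose $Y$ nearly optimal for $E$. Then the cylindrical functional
\[
q(F)=\frac{c^2}\kappa+mP(F)-\int_F\di Y
\]
satisfies $q(E)<\theta^2$, and $q(F)\ge\|(c,\psi)\|_F^2$ for all $F$.

Let $\zeta\in C_c^\infty(\R\times(-\infty,\theta^2))$ take values in $[0,1]$ and equal $1$ near $(P(E),q(E))$. For $\gamma>0$ let $h_\gamma\in C^1(\R)$ be the identity on $[-\gamma,\gamma]$, with $|h_\gamma|\le2\gamma$ and $|h_\gamma'|\le1$. Put $f=\zeta(P,q)\,h_\gamma(\ell)$. The differential of $\zeta(P,q)$ has bounded norm, since it vanishes when $P$ is large. Hence the differential of $f$ has norm at most $\theta+O(\gamma)$, uniformly on $\X$. So $f$ is admissible for small $\gamma$. By Step 1, $f=\ell$ in a $\dd_\kappa$-neighbourhood of $E$.
\end{proof}

\subsection{Slope of the perimeter}
Since $P$ is Lipschitz, $g$ is Borel and $\kappa g^2\le1$. Along an absolutely continuous curve, $P$ is absolutely continuous and its derivative is bounded in modulus by $g|E'|$. Thus $g$ is a strong upper gradient.

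\begin{lem}\label{lem:slope}
For all $E\in\X$ and $Y\in C_c^\infty(\R^n;\R^n)$,
\begin{equation}\label{slope}
\big(1-\kappa g(E)^2\big)\,\delta P_E(Y)^2\le g(E)^2\int|Y|^2d\mu_E .
\end{equation}
If $E$ is smooth and $\W=\int H^2d\mu_E$, then $g(E)^2=\W/(1+\kappa\W)$.
\end{lem}

\begin{proof}
We transport $E$ by $\pm Y$ and use \eqref{length}. This gives
\[
\delta P_E(Y)^2\le g(E)^2\Big(\int|Y|^2d\mu_E+\kappa\,\delta P_E(Y)^2\Big),
\]
which is \eqref{slope}. For smooth $E$, an extension $Y$ of $H\nu$ yields $g(E)^2\ge\W/(1+\kappa\W)$.

For the converse, let $Y$ be a cut-off of the gradient of the signed distance to $\p E$, and let $\psi=\di Y$. Then $|Y|\le1$, while $Y=\nu$ and $\psi=H$ on $\p E$. Hence $P(E)=\int_E\psi$ and $P(F)\ge\int_F\psi$ for all $F$. It follows that
\[
(1+\kappa\W)\big(P(E)-P(F)\big)\le\kappa\W\big(P(E)-P(F)\big)+\int_E\psi-\int_F\psi .
\]
Lemma \ref{lem:dual}(ii) with $c=\kappa\W$ gives $(1+\kappa\W)\,g(E)\le(\kappa\W^2+\W)^{1/2}$.
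\end{proof}

\subsection{Curves of maximal slope}
The uniqueness proof below adapts the relative entropy method of Fischer, Hensel, Laux and Simon \cite{FHLS}, in the form used in \cite{HL}.

\begin{proof}[Proof of Theorem \ref{thm:yes}]
Only (i) and (ii) remain to be proved.

1. Along a classical flow, $d\tau/dt=1+\kappa\W$. By \eqref{length}, Lemma \ref{lem:slope} and \eqref{decay}, the metric speed in the time $\tau$ satisfies
\[
|E'|^2\le\frac{\W+\kappa\W^2}{(1+\kappa\W)^2}=g^2=-\frac{dP}{d\tau}.
\]
This proves (i).

2. Let $(F_\tau)$ be as in (ii), and write $g=g(F_\tau)$ and $\mu=\mu_{F_\tau}$. For a.e.\ $\tau$ we have $|F'|=g$ and $\frac d{d\tau}P(F_\tau)=-g^2$. Define
\[
t(\tau)=\tau-\kappa\big(P(E_0)-P(F_\tau)\big),\qquad\text{so that}\qquad t'=1-\kappa g^2\in[0,1].
\]
Suppose that $\sigma\mapsto\int_{F_\sigma}\psi$ has a derivative $D_\psi$ at such a time $\tau$. By Lemma \ref{lem:dual}(ii),
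\[
|D_\psi-cg^2|\le g\Big(\frac{c^2}\kappa+\int\psi^2d\mu\Big)^{1/2}\quad\text{for all }c\in\R .
\]
Optimizing in $c$ we find $|D_\psi|\le g\,(t'\int\psi^2d\mu)^{1/2}$. Young's inequality, applied to this bound and to \eqref{slope}, yields
\begin{equation}\label{young}
|D_\psi|\le\frac{g^2}2+\frac{t'}2\int\psi^2d\mu,\qquad
t'\,|\delta P_{F_\tau}(Y)|\le\frac{g^2}2+\frac{t'}2\int|Y|^2d\mu .
\end{equation}

3. We may assume that $E_0\neq\emptyset$, since otherwise $P(F_\tau)\equiv0$. Let $\rho(\cdot,t)$ be the signed distance to $\p E_t$, positive outside. It is smooth where $|\rho|<\rho_0$, for some $\rho_0\in(0,1)$. Choose $\zeta\in C_c^\infty(-\rho_0,\rho_0)$ with $0\le\zeta(\rho)\le1-\rho^2$ on this interval and $\zeta(\rho)=1-\rho^2$ near $0$. Put
\[
\xi=\zeta(\rho)\nabla\rho,\qquad b=\p_t\rho,\qquad Y=-b\,\xi .
\]
As long as $t(\tau)\le T$, we evaluate these fields at the time $t(\tau)$ and define
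\[
\mathcal E(\tau)=P(F_\tau)-\int_{F_\tau}\di\xi=\int(1-\nu\cdot\xi)\,d\mu\ge0 .
\]
By Lemma \ref{lem:dual}(i), $\mathcal E$ is absolutely continuous, and $\mathcal E(0)=0$. At a.e.\ $\tau$ both $\mathcal E$ and $P(F_\tau)$ are differentiable. Then $D_\psi$ exists for the frozen function $\psi=\di\xi(\cdot,t(\tau))$, and \eqref{young} gives
\[
\mathcal E'=-g^2-D_\psi-t'\int\p_t\xi\cdot\nu\,d\mu\le t'\int\Xi\,d\mu,
\]
where
\[
\Xi=\tfrac12(\di\xi)^2+\tfrac12|Y|^2+\di Y-\nu\cdot\nabla Y\,\nu-\p_t\xi\cdot\nu .
\]

We claim that $\Xi\le C'(1-\nu\cdot\xi)$, with $C'$ depending only on the classical flow. Away from $\p E_t$ this is clear, because $\Xi$ is bounded and $1-\nu\cdot\xi$ is bounded away from zero. Near $\p E_t$ we have $1-\nu\cdot\xi=\rho^2+\frac12\zeta|\nu-\nabla\rho|^2$, so we may discard terms of order $\rho^2+|\nu-\nabla\rho|^2$. We use $\nabla\rho\cdot\nabla b=0$ and $\nabla^2\rho\,\nabla\rho=0$. Modulo the discarded terms,
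\[
|Y|^2=b^2,\qquad \di Y=-b\di\xi,\qquad -\nu\cdot\nabla Y\,\nu=\nu\cdot\nabla b-2\rho b=\p_t\xi\cdot\nu .
\]
Thus $\Xi$ reduces to $\frac12(\di\xi-b)^2$. This is $O(\rho^2)$, since $\di\xi=H=b$ on $\p E_t$ by \eqref{mcf}. The claim follows.

4. We now have $\mathcal E'\le C'\mathcal E$, so $\mathcal E\equiv0$ by Gr\"onwall's lemma. Thus $\mu_{F_\tau}$ is concentrated on $\p E_{t(\tau)}$, and $F_\tau$ is a union of components of $\R^n\setminus\p E_{t(\tau)}$. The functions $\tau\mapsto\int_{F_\tau}\psi$ are continuous, so the selection of components cannot change with $\tau$. Therefore $F_\tau=E_{t(\tau)}$. The definition of $t(\tau)$ now shows that it is the inverse of $\tau(t)$. In particular, $t(\tau)$ cannot reach $T$ before the time $\tau(T)$, so the argument covers all of $[0,\tau_1]$.
\end{proof}

\begin{rmk}
The two branches of Proposition \ref{prop:branch} each shed an area comparable to $N\e^k$ for a full group of blocks. In the time $t$ they last at most $\e^2$, whatever this area is. In the time $\tau$ they last at least $\kappa$ times the area shed. This is why the argument for Theorem \ref{thm:no} does not apply to $\dd_\kappa$, however small $\kappa$ may be.
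\end{rmk}

\end{document}
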